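\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fosp}{{\mathfrak{osp}}}
\newcommand{\fpe}{{\mathfrak{pe}}}
\newcommand{\fspe}{{\mathfrak{spe}}}
\newcommand{\fsq}{{\mathfrak{sq}}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
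\DeclareMathOperator{\id}{id}
\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title{Hilbert's finiteness theorem for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg\subset\fgl(V)$ be a Lie superalgebra with reductive even
part. We study when the $\fg$-invariants of vectors and covectors are
finitely generated. We give a condition on the odd elements of $\fg$
with semisimple square which is always necessary. It is also
sufficient for all completely reducible representations of
$\fgl(m|n)$, $\fosp(M|2n)$, $\fq(n)$, the exceptional Lie
superalgebras and their direct sums. For each of these superalgebras,
extended by scalars, we list the irreducible modules with finitely many
basic invariants. Apart from the identity modules and the modules over
$\fosp(1|2n)$, there are two families for $\fgl(m|1)$, one family for
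$D(2,1;\alpha)$ and two isolated cases. For all other irreducible
modules the algebra of invariants of sufficiently many vectors and
covectors is not noetherian.
\end{abstract}

\subjclass[2020]{17B10, 13A50, 14L24}
\keywords{Invariant theory, Lie superalgebras, finite generation.}
\maketitle

The ground field is $\Cee$ and the modules we start from are
finite-dimensional. The results that we quote are stated in the
Appendix as A1--A6.

\section*{\S 1. The problem. Statement of the results}

\ssec{1.0}
Let $\fg\subset\fgl(V)$ be a Lie subsuperalgebra such that $\fg_\ev$ is
the Lie algebra of a connected reductive group $G_\ev\subset
GL(V_\ev)\times GL(V_\od)$, and let $G$ be the corresponding
supergroup. A direct sum $W$ of copies of $V$, $\Pi V$, $V^*$, $\Pi
V^*$ will be called a {\it standard} module. The algebras
$\Cee[W]=S^{\bullet}(W^*)$ of functions on standard modules are the
algebras
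$$
\fA^{p,q}_{k,l}=S^{\bullet}\bigl(V^k\oplus(\Pi V)^l\oplus V^{*p}\oplus
(\Pi V^*)^{q}\bigr).
$$
A set of invariants is {\it basic} if its polarizations generate
$(\fA^{p,q}_{k,l})^{\fg}$ for all $k,l,p,q$.

If $\fg_\od=0$, a finite basic set exists by the theorems of Hilbert and
Weyl. Sergeev \cite{S1} posed the problem of describing the invariants
for an arbitrary matrix Lie superalgebra and solved it for seven series
in their identity representations; see also \cite{DLZ}, \cite{LZ}. His
basic sets are finite for $\fgl(V)$, $\fosp(V)$, $\fpe(V)$, $\fq(V)$ and
infinite for $\fsl(V)$, $\fspe(V)$, $\fsq(V)$. Hilbert's theorem does
not carry over in general: the invariants of one supermatrix are the
supersymmetric polynomials, and these are not finitely generated
\cite{St}, \cite{S2}. Hilbert's proof still works if all
representations are completely reducible, which leaves only factors
$\fosp(1|2n)$ besides Lie algebras \cite{DH}. Another sufficient
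condition, under which the even invariants reduce to those of $G_\ev$,
is given in \cite[Prop.~3.6]{QRT}. We know of no earlier necessary and
sufficient condition.

We begin with an arbitrary module.

\begin{stm}{1.1. Theorem}
Let $G$ be an algebraic supergroup with $G_\ev$ reductive and let $W$ be
a $G$-module. Suppose that some $w\in W_\ev$ has a closed $G_\ev$-orbit
and is annihilated by no nonzero element of $\fg_\od$. Then the following
are equivalent:

{\em a)} $\Cee[W]^G$ is noetherian;

{\em b)} $\Cee[W]^G$ is finitely generated;

{\em c)} $\Cee[W]^{G_\ev}$ is a finite $\Cee[W]^G$-module;

{\em d)} if all homogeneous $G$-invariants of positive degree vanish at
$x\in W_\ev$, then $0\in\overline{G_\ev x}$.

\noindent The implications {\em c)}$\Leftrightarrow${\em
d)}$\Rightarrow${\em b)}$\Rightarrow${\em a)} hold without the
assumption on $w$.
\end{stm}

\ssec{1.2}
For standard modules there is a criterion which does not mention
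invariants. An element $Q\in\fg_\od$ is {\it homological} if $s=Q^2$ is
semisimple. Then $Q$ preserves $V^s=\Ker s$ and has square zero on it.
A one-parameter subgroup $\gamma:\Cee^\times\to G_\ev$ that fixes $s$
grades $V^s$. We say that $\gamma$ is {\it adapted} to $Q$ if
$$
Q(V^s)=V^s_{>0},\qquad \Ker Q=V^s_{\ge0}.
$$
The same equalities then hold in every standard module. Consider the
condition
$$
\text{\it every homological element has an adapted one-parameter
subgroup.}\leqno{(F)}
$$

Call the pair $(\fg,V)$ {\it contragredient} if $G$ has an automorphism
$\sigma$ which inverts a maximal torus $T\subset G_\ev$, and $V$ is a
direct sum of modules $V_i$ whose $\sigma$-twists are isomorphic to
$V_i^*$ or $\Pi V_i^*$. By highest weight theory this is so whenever $V$
is completely reducible and $\fg$ is the image of a direct sum of
reductive Lie algebras and superalgebras $\fgl(m|n)$, $\fosp(M|2n)$,
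$\fq(n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$.

\begin{stm}{Theorem}
{\em a)} If $(\fA^{p,q}_{k,l})^{\fg}$ is noetherian for one choice of
$k,l,p,q\ge2\dim V$, in particular if there is a finite basic set, then
$(F)$ holds.

{\em b)} If $(\fg,V)$ is contragredient and $(F)$ holds, then there is a
finite basic set.
\end{stm}

Here $\dim V$ is the total dimension.

\begin{stm}{1.2.1. Corollary}
Let $V_\ev\ne0$ and $V_\od\neq0$. Then $\fsl(V)$ and $\fspe(V)$ have no
finite basic set, whereas $\fsq(V)$ has one.
\end{stm}

\ssec{1.3}
Let $\fl$ be one of $\fgl(m|n)$ with $m\ge n\ge1$, $\fosp(M|2n)$ with
$M,n\ge1$, $\fq(n)$ with $n\ge2$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. Let $V$
be an irreducible $\fl$-module with $\dim V>1$, and let $\fg$ be the sum of
the image of $\fl$ and $\Cee\id$. We consider $V$ up to duality, change
of parity and tensoring with one-dimensional modules. We identify
$\fosp(2|2)$ with $\fsl(2|1)$ and $\fosp(4|2)$ with $D(2,1;1)$.

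\begin{stm}{Theorem}
The superalgebra $\fg$ has a finite basic set exactly in the following
cases:

{\em a)} $\fl=\fosp(1|2n)$ and $V$ is arbitrary;

{\em b)} $V$ is the identity module of $\fgl(m|n)$, $\fosp(M|2n)$ or
$\fq(n)$;

{\em c)} $\fl=\fgl(m|1)$, and either $V=S^k(\Cee^{m|1})$ or $V$ has highest
weight $c\delta$ with $c\in\Cee\setminus\{0\}$;

{\em d)} $\fl\simeq D(2,1;k)$ for an integer $k\ge1$, and $V$ is the
module of dimension $4k+2$ described in {\em 8.1};

{\em e)} $\fl=\fosp(3|2)$ and $V$ has highest weight
$\delta+\frac12\eps$ and dimension $8$, or $\fl=\fosp(2|4)$ and $V$ has
highest weight $3\eps$ and dimension $10$.

\noindent In all other cases neither the $\fg$-invariants nor the
$\fl$-invariants in $\fA^{p,q}_{k,l}$ form a noetherian algebra if
$k,l,p,q\ge2\dim V$.
\end{stm}

\ssec{1.4. Remarks}
We do not prove that $(F)$ is sufficient for pairs that are not
contragredient, and we do not classify the modules over the periplectic
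series. In cases c)--e) we prove that a finite basic set exists, but we
do not write one down.

The element $z$ in Lemma 2.1 comes from \cite[Lemma 5.2]{S1}; see also
\cite{BF}, \cite{G}. Lemma 2.2 extends the well-known condition on
invariants of the adjoint representation \cite{S2}. Homological elements
were introduced in \cite{DS} for $Q^2=0$; for the general notion see
\cite{SS}. Lemma 2.4 belongs to the structure theory of \cite{DH} and
\cite{Se}. The induction in \S4 follows Luna's slice method \cite{Lu}.
The main difficulty is that for a supergroup the tangent space to a
closed orbit need not have an invariant complement. We show that $(F)$
provides one, and we pass from slices to global invariants by means of
Theorem 2.3.

\section*{\S 2. Preparatory statements}

For a $G$-module $W$ put $B=\Cee[W]^{G_\ev}$ and $R=\Cee[W]^G$. A bar
denotes restriction of functions to $W_\ev$. Thus $\bar
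B=\Cee[W_\ev]^{G_\ev}$ is a domain, $B$ is finitely generated, and the
kernel of $B\to\bar B$ is nilpotent.

\begin{stm}{2.1. Lemma}
Under the assumption of Theorem $1.1$, the algebra $\bar R$ contains a
nonzero ideal of $\bar B$.
\end{stm}

\begin{proof}
Let $Q_1,\dots,Q_r$ be a basis of $\fg_\od$ and $\chi$ the character of
$G_\ev$ on $\Lambda^r\fg_\od$. On the module
$U(\fg)\otimes_{U(\fg_\ev)}\Cee_{\chi^{-1}}$ the coefficient of
$Q_1\cdots Q_r$ is a $G_\ev$-invariant functional. The induced map to
$\Hom_{U(\fg_\ev)}(U(\fg),\Cee)$ is triangular with respect to the
monomial bases, with nonzero diagonal, so it is bijective. The preimage
of the counit gives an element
$$
z=Q_1\cdots Q_r+\text{shorter monomials}
$$
which takes every $G_\ev$-semi-invariant of weight $\chi^{-1}$ to a
$G$-invariant.

Each $Q_i$ acts on $\Cee[W]=\Cee[W_\ev]\otimes\Lambda(W_\od^*)$ as the sum
of an operator that raises the exterior degree and of the contraction
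with $Q_ix$, where $x\in W_\ev$. Therefore, for
$\theta\in\Cee[W_\ev]\otimes\Lambda^r(W_\od^*)$,
$$
\overline{z\theta}(x)=\pm\,\theta_x(Q_1x\wedge\dots\wedge Q_rx).
$$
The right-hand sides form a $G_\ev$-stable ideal of $\Cee[W_\ev]$ which
does not vanish at $w$. Since $G_\ev w$ is closed, this ideal contains an
invariant $P\ne0$. By complete reducibility $P=\overline{z\theta}$ with
$\theta$ of weight $\chi^{-1}$. Then $bP=\overline{z(b\theta)}\in\bar R$
for all $b\in\bar B$.
\end{proof}

\begin{stm}{2.2. Lemma}
Let $Q$ be homological, $s=Q^2$, $x\in W_\ev$ and $Qx=0$. Then every
$\bar f\in\bar R$ is constant on $x+Q(W^s_\od)$.
\end{stm}

\begin{proof}
Let $f_2$ be the component of $f$ of exterior degree $2$. The component
of exterior degree $1$ of the equation $Qf=0$ says that, for $y\in W_\ev$
and $u\in W_\od$, the derivative $\partial_{Qu}\bar f(y)$ is a multiple of
$(f_2)_y(Qy\wedge u)$. It vanishes if $Qy=0$, and this holds on all of
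$x+Q(W^s_\od)$.
\end{proof}

\begin{stm}{2.3. Theorem}
Let $B$ be a finitely generated commutative algebra and $D:B\to M$ a
derivation into a finite $B$-module. Suppose that, for all but finitely
many closed points $x$, the maximal ideal of the completion $\hat B_x$
contains elements that are annihilated by $\hat D:\hat B_x\to\hat M_x$
and generate an ideal of finite codimension. Then $B$ is finite over
$\Ker D$.
\end{stm}

\begin{proof}
The hypothesis is preserved if $D$ is composed with a module
homomorphism. We use induction on $d=\dim\operatorname{supp}M$ and then
on the sum of the lengths of $M$ at the $d$-dimensional primes of its
support. If $d\le0$, then $\Ker D$ contains the ideal
$(\operatorname{Ann}M)^2$ of finite codimension, and we are done.

Let $d>0$. Choose a $d$-dimensional prime $\fp$ in the support and a
nonzero homomorphism $\varphi:M\to B/\fp$. Put $D'=\varphi D$ and
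$C=\Ker D'$. We first show that $B$ is finite over $C$. The restriction
of $D'$ to $\fp$ is $B$-linear, so $\fa=D'(\fp)$ is an ideal of $B/\fp$.

If $\fa=0$, then $D'$ induces a derivation of $B/\fp$. Its completion at
a general smooth point is a derivation of a power series ring. By
hypothesis it vanishes on a subring over which this ring is finite. As
the characteristic is zero, $D'=0$.

If $\fa\ne0$, then $(B/\fp)/\fa$ has support of dimension less than $d$.
By induction $B$ is finite over $D'^{-1}(\fa)=C+\fp$. Hence $B/\fp$, and
then $B/\fp^2$, is a finite $C$-module. Since $\fp^2\subset C$, so is $B$.

By the Artin--Tate lemma $C$ is finitely generated. The map $D'$ is
$C$-linear, so the completion of $C$ at a closed point is the kernel of
$\hat D'$ on the product of the $\hat B_x$ over this point. Derivations
annihilate idempotents, so this product has only one factor. Thus $\Spec
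B\to\Spec C$ is finite and bijective; in characteristic zero it then
preserves residue fields and lengths. Moreover, the elements given by
the hypothesis lie in the completions of $C$. Therefore the inductive
hypothesis applies to $D:C\to\Ker\varphi$, and $C$ is finite over $\Ker
D$.
\end{proof}

\begin{stm}{2.4. Lemma}
Let $H$ be a supergroup with $H_\ev$ reductive, not necessarily
connected, and let $\fm\subset\fh_\od$ be the span of the homological
elements. Then $\fh=\fs\times\fc$, where $\fs$ is a sum of superalgebras
$\fosp(1|2n_i)$ and $\fc_\od=\fm$. In any $H$-module $M$ the subspace
$M^{\fm}$ annihilated by $\fm$ is a completely reducible $H$-submodule.
\end{stm}

\begin{proof}
Let $\fm'$ be an $H_\ev$-stable complement to $\fm$ in $\fh_\od$ and let
$Q\in\fm'$ be a highest vector of weight $\mu$. Then $Q^2$ is a highest
vector of $\fh_\ev$ which is not semisimple. So $2\mu$ is the highest
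root of a simple ideal of $\fh_\ev$. This ideal must be $\fsp(2n)$, and
$Q$ generates its identity module. Two independent highest vectors of
weight $\mu$ would have a nonzero combination with square zero.

Hence $\fm'$ is a sum of identity modules $M_i$ of distinct ideals
$\fsp(2n_i)$. Clearly $[M_i,M_j]=0$ for $i\ne j$ and
$[M_i,M_i]=\fsp(2n_i)$, so $\fs=\fm'+[\fm',\fm']$ is a sum of
superalgebras $\fosp(1|2n_i)$. The $\fs$-module $\fh/(\fh_\ev+\fm')$ is
purely odd and therefore trivial. By A3, $\fh=\fs\times\fc$ with $\fc$ the
centralizer of $\fs$. Both $\fm$ and $\fc_\od$ are the space of
$\fs_\ev$-invariants in $\fh_\od$. The last assertion follows from A3 and
the reductivity of $H_\ev$.
\end{proof}

\section*{\S 3. Necessity of the condition $(F)$}

\ssec{3.1. Proof of Theorem 1.1}
Assume d). Choose even homogeneous invariants $f_1,\dots,f_k\in R$ of
positive degree whose common zeros in $W_\ev$ are the points $x$ with
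$0\in\overline{G_\ev x}$. Then $B/(f_1,\dots,f_k)$ is
finite-dimensional. So $B$, and with it $R$, is a finite
$\Cee[f_1,\dots,f_k]$-module. This gives c), b) and a).

If $\bar B$ is finite over $\bar R$, then d) holds, since both algebras are
graded. In particular, c) implies d). Finally, assume a). By Lemma 2.1
there is $P\ne0$ such that $P\bar B$ is an ideal of the noetherian ring
$\bar R$. Hence $\bar B\simeq P\bar B$ is a finite $\bar R$-module, and d)
follows. \qed

\begin{stm}{3.2. Lemma}
Let $Q$ be homological, $s=Q^2$, and let $L\subset G_\ev$ be a reductive
subgroup with $s\in\Lie L$. Then $L$ contains a one-parameter subgroup
adapted to $Q$ if and only if, for every standard $W$ and every $x\in
W_\ev\cap\Ker Q$, all $L$-invariants are constant on $x+Q(W^s_\od)$. It
suffices to test one $W$ having at least $2\dim V$ summands of each of the
four types.
\end{stm}

\begin{proof}
If $\gamma$ is adapted, then $\gamma(t)$ takes all points of
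$x+Q(W^s_\od)$ to the same limit as $t\to0$.

Conversely, let $y$ be a collection formed by homogeneous bases of $\Ker
Q$ in $V$ and in $V^*$, and let $u$ be formed by homogeneous bases of
$Q(V^s)$ and $Q(V^{*s})$. Placing odd vectors in the summands $\Pi V$ and
$\Pi V^*$, we regard $(y,u)$ as an even point of a standard module. By
assumption $L$-invariants do not separate $(y,u)$ from $(y,0)$. So the
closure of $L(y,u)$ meets the closed $L$-stable subspace $u=0$. The point
$(y,u)$ is fixed by the torus $\overline{\exp\Cee s}$. By A2 there is a
one-parameter subgroup $\gamma$ of $L$, fixing $s$, such that $\gamma(t)y$
has a limit and $\gamma(t)u\to0$. Thus, both in $V^s$ and in $V^{*s}$,
the kernel of $Q$ has weights $\ge0$ and the image of $Q$ has weights
$>0$. The kernel and image in $V^{*s}$ are the annihilators of the image
and kernel in $V^s$. This gives the two opposite inclusions, so $\gamma$
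is adapted.
\end{proof}

\ssec{3.3. Proof of Theorem 1.2 a)}
A finite basic set has a finite-dimensional space of polarizations in
each $\fA^{p,q}_{k,l}$, so it makes all the algebras of invariants
noetherian.

Now let $\Cee[W]^G$ be noetherian, with $W$ as in the theorem. A basis of
$V$ together with its dual basis gives a point of $W_\ev$ with closed
orbit and trivial stabilizer. By Theorem 1.1, $\bar B$ is finite over
$\bar R$. By Lemma 2.2 each element of $\bar B$ then takes finitely many
values on the affine space $x+Q(W^s_\od)$, and so is constant on it. Apply
Lemma 3.2 with $L=G_\ev$. \qed

\section*{\S 4. Sufficiency of the condition $(F)$}

In this section $(\fg,V)$ is contragredient.

\begin{stm}{4.1. Lemma}
If $\gamma$ is adapted to $Q$, then there is $Q^-\in\fg_\od$ with square
$-s$ such that $\gamma^{-1}$ is adapted to $Q^-$.
\end{stm}

\begin{proof}
After a conjugation, $s\in\Lie T$ and $\gamma$ lies in $T$. Put
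$Q^-=\sigma(Q)$. The $\sigma$-twist of $V$ is $V^*$ up to changes of
parity, $\gamma$ is adapted to $Q$ on $V^*$, and
$\sigma(\gamma)=\gamma^{-1}$.
\end{proof}

From now on assume $(F)$. Call a subgroup $H\subset G$ {\it admissible} if
it is the stabilizer of an even point $v$ of a standard module such that
$G_\ev v$ is closed. Then $H_\ev$ is reductive by A4. The group $G$ is
admissible. If $w$ is an even point of a standard module and $H_\ev w$ is
closed, then $G_\ev(v,w)$ is closed, so $H_w$ is admissible as well.

\begin{stm}{4.2. Lemma}
Let $H$ be admissible, $\fh=\fs\times\fc$ as in Lemma $2.4$, and let
$Q\in\fh_\od$ be homological. There is a one-parameter subgroup
$\gamma_Q$ of $H_\ev$ which is adapted to $Q$ and acts trivially on $\fs$.
The corresponding element $Q^-$ lies in $\fh$.
\end{stm}

\begin{proof}
Let $W$ be standard. Since $G_\ev v$ is closed, the $H_\ev$-invariants on
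$W_\ev$ are restrictions of $G_\ev$-invariants to $\{v\}\times W_\ev$. As
$Qv=0$, Lemma 3.2, applied first to $G_\ev$ and then to $H_\ev$, gives an
adapted $\gamma$ in $H_\ev$.

The group with Lie algebra $\fs_\ev$ fixes $Q$ and $s$. Hence the
conjugates of $\gamma$ under its Weyl group are also adapted, and they lie
in one torus. Their product $\gamma_Q$ is adapted and acts trivially on
$\fs$. The point $v$ is annihilated by $s$ and has weight $0$ for
$\gamma_Q$, so $Q^-v=0$.
\end{proof}

Fix such a $\gamma_Q$ for each $Q$. Call an $H_\ev$-module {\it inert} if
all the elements $Q^2$ and all the subgroups $\gamma_Q$ act on it
trivially. Duals of inert modules are inert, and $\fs_\od$ is inert. For
an $H_\ev$-module $M$, let $M^\sharp$ be the sum of its irreducible
submodules that are not inert.

\begin{stm}{4.3. Lemma}
Let $H$ be admissible and $W$ standard. Then $W^{\fm}$ is the largest
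inert submodule of $W$, and $W=W^{\fm}\oplus W^\sharp$ is a decomposition
of $H$-modules.
\end{stm}

\begin{proof}
An inert submodule lies in the component $W^s_0$ of weight $0$ for
$\gamma_Q$, so it is annihilated by each homological $Q$. Conversely,
$W^{\fm}$ is $H_\ev$-stable and lies in $\Ker Q\cap\Ker Q^-=W^s_0$ for each
$Q$, so it is inert. The same holds for $W^*$. Therefore $W^\sharp$ is the
annihilator of the $H$-submodule $(W^*)^{\fm}$.
\end{proof}

\begin{stm}{4.4. Lemma}
Let $H$ be admissible, $W$ standard, and let $w\in W_\ev$ have a closed
$H_\ev$-orbit and stabilizer $K$. Then the tangent space $M=\fh w$ is a
direct summand of the $K$-module $W$.
\end{stm}

\begin{proof}
In this proof $\fm$, $\fs$, $\sharp$ and inertness refer to the admissible
group $K$. Choose a positive Hermitian form on $W_\ev$ invariant under a
maximal compact subgroup of $H_\ev$ that contains a maximal compact
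subgroup of $K_\ev$. The covector $\xi=(\,\cdot\,,w)$ is fixed by $K_\ev$,
so $\fm\xi=0$ by Lemma 4.3. Hence $M'=\fh\xi\subset W^*$ is stable under
$K_\ev$ and $\fm$, and it is a quotient of $\fh/(\fk_\ev+\fm)$. We have
$M\simeq\fh/\fk$ and $\fk_\od=\fm\oplus\fs_\od$ with $\fs_\od$ inert.
Therefore
$$
\dim M'^{\sharp}\le\dim M^\sharp .
$$

The pairing gives a map $\rho:W^\sharp\to(M'^{\sharp})^*$ commuting with
$\fm$. If $Y\in\fh_\ev$ and $Yw\ne0$, then the Hermitian adjoint $Y^*$
lies in $\fh_\ev$ and
$$
\langle Y^*\xi,Yw\rangle=-(Yw,Yw)\ne0.
$$
So $M^\sharp\cap\Ker\rho$ has no even part. Being stable under the odd
operators from $\fm$, it is annihilated by them. By Lemma 4.3 it is zero.
Thus $\rho$ maps $M^\sharp$ bijectively onto $(M'^{\sharp})^*$, and we get
a projection $W^\sharp\to M^\sharp$ commuting with $\fm$. Adding any even
linear projection $W^{\fm}\to M^{\fm}$, we obtain a projection $W\to M$
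commuting with $\fm$.

So the image of the restriction map
$\Hom(W,M)^{\fm}\to\Hom(M,M)^{\fm}$ contains $\id$. By Lemma 2.4 both
$K$-modules are completely reducible. Hence $\id$ has a $K$-invariant
preimage.
\end{proof}

\begin{stm}{4.5. Theorem}
Let $H$ be admissible and let $W$ be a direct summand of a standard
module, regarded as an $H$-module. Then $\Cee[W]^{H_\ev}$ is finite over
$\Cee[W]^H$.
\end{stm}

\begin{proof}
We use induction on $\dim\fh$. By Lemmas 4.3 and 2.4 the submodule
$W^{\fh}$ is a direct summand, and $H$ acts on it through a finite group.
In view of condition d) of Theorem 1.1 we may assume that $W^{\fh}=0$.

Put $A=\Cee[W]$ and let $B$ be the even part of $A^{H_\ev}$. Consider the
derivation
$$
D:B\longrightarrow(A\otimes\fh_\od^*)^{H_\ev},\qquad
Df=\sum_iQ_if\otimes Q_i^*,
$$
where $\{Q_i\}$ is a basis of $\fh_\od$. Its target is a finite $B$-module
and its kernel is the even part of $A^H$. It remains to verify the
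hypothesis of Theorem 2.3 at each closed point $x$ other than the origin.

Such a point corresponds to a closed orbit $H_\ev w$ with $w\ne0$. Let
$I\subset A$ be the ideal of this orbit; it contains the odd coordinates.
For a finite equivariant $A$-module $E$, Hilbert's theorem shows that
$\bigoplus_k(I^kE)^{H_\ev}$ is finite over the finitely generated algebra
$\bigoplus_k(I^k)^{H_\ev}$. Hence the subspaces $(I^kE)^{H_\ev}$ define the
$x$-adic topology on $E^{H_\ev}$, and the completion of $E^{H_\ev}$ at $x$ is
$\varprojlim(E/I^kE)^{H_\ev}$. Thus $\Ker\hat D$ consists of the even
$H$-invariant functions on the formal neighbourhood of the orbit.

The stabilizer $K=H_w$ is admissible, and $\dim\fk<\dim\fh$ since
$W^{\fh}=0$. By Lemma 4.4 we have $W=\fh w\oplus N$ with $N$ a
$K$-submodule. The map
$$
H\times^KN\longrightarrow W,\qquad(g,n)\mapsto g(w+n),
$$
is \'etale along $H_\ev/K_\ev$ and takes $H_\ev/K_\ev$ isomorphically onto
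the orbit (see A4). So it identifies their formal neighbourhoods.
Consequently every even $f\in\Cee[N]^K$ defines an element of $\Ker\hat
D$. Also, up to nilpotents, $\hat B_x$ is the completion of
$\Cee[N_\ev]^{K_\ev}$ at the origin. By induction, the homogeneous
$K$-invariants of positive degree generate an ideal of finite codimension
in $\Cee[N_\ev]^{K_\ev}$. This is the required hypothesis.
\end{proof}

\ssec{4.6. Proof of Theorem 1.2 b)}
By Theorem 4.5 for $H=G$ and Theorem 1.1, all the algebras
$(\fA^{p,q}_{k,l})^{\fg}$ are finitely generated. By A1 there is a finite
basic set. \qed

\ssec{4.7. Proof of Corollary 1.2.1}
Both $\fsl(V)$ and $\fspe(V)$ contain an odd operator $Q$ of rank one. Its
square is zero. If $\gamma$ were adapted to $Q$, then $V_{>0}$ and $V_{<0}$
would be lines of opposite parity. The generator of $\gamma$ would then
have nonzero supertrace. So $(F)$ fails.

The superalgebras $\fsq(V)$ and $\fq(V)$ have the same even part. Let $W$
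be the standard module in A1. By A1 and Theorem 1.1, $\Cee[W]^{G_\ev}$ is
finite over the finitely generated algebra $\Cee[W]^{\fq(V)}$. Hence so is
the intermediate algebra $\Cee[W]^{\fsq(V)}$. Apply A1 again. \qed

\section*{\S 5. The criterion in terms of weights}

From here on $\fl$, $V$, $\fg$ are as in 1.3. The pair $(\fg,V)$ is
contragredient, so Theorem 1.3 asks when $(F)$ holds. Its last assertion
follows from Theorem 1.2 a), applied to $\fg$ and to the algebraic hull of
the image of $\fl$. In case a) there are no nonzero homological elements,
and case b) is covered by A1. For $\fgl(1|1)$ we always have $\fg=\fgl(V)$.
We exclude $\fosp(1|2n)$ and $\fgl(1|1)$ below.

We use the usual bases $\eps_i,\delta_j$, with $(\eps_i,\eps_i)=1$ and
$(\delta_j,\delta_j)=-1$. Let $\alpha$ be an isotropic root, or any root
of $\fq(n)$, and let $X_\alpha$ be an odd root vector. Then $X_\alpha^2=0$.
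The bracket $[X_\alpha,X_{-\alpha}]$ acts on the weight space $V_\mu$ by a
scalar $c_\alpha(\mu)$. Up to a nonzero factor this is $(\mu,\alpha)$; for
$\fq(n)$ and $\alpha=\eps_i-\eps_j$ it is $\mu_i+\mu_j$.

\begin{stm}{5.1. Lemma}
The element $X_\alpha$ has an adapted subgroup if and only if there is a
cocharacter $h$ of $T$ such that, for every weight $\mu$ of $V$,
$$
\begin{gathered}
h(\mu)=0\iff c_\alpha(\mu)=0;\\
\text{if }\pm h(\mu)>0,\text{ then }\mu\mp\alpha\text{ is a weight and }
\pm h(\mu\mp\alpha)<0.
\end{gathered}\leqno{(*)}
$$
In this case $|h(\mu)|<h(\alpha)$ for all weights. In particular, no two
weights differ by $2\alpha$.
\end{stm}

\begin{proof}
The stabilizer of the flag $X_\alpha V\subset\Ker X_\alpha$ contains $T$
and every adapted subgroup. So an adapted subgroup can be conjugated to an
adapted $h$ in $T$. By the proof of Lemma 4.1, $h^{-1}$ is adapted to
$X_{-\alpha}$. Thus $X_\alpha:V_{<0}\to V_{>0}$ and $X_{-\alpha}:V_{>0}\to
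V_{<0}$ are bijective, and both operators vanish on the remaining
components. This gives $(*)$. Since $X_\alpha\ne0$, we get $h(\alpha)>0$
and the inequality.

Conversely, $(*)$ shows that $X_\alpha V_{\ge0}=0$ and $X_{-\alpha}V_{\le0}=0$.
The bracket is invertible on $V_{\ne0}$, so $X_\alpha$ maps $V_{<0}$
bijectively onto $V_{>0}$.
\end{proof}

\begin{stm}{5.2. Lemma}
Let $\fl$ be $\fgl(m|n)$ or $\fosp(M|2n)$ and assume $(F)$. Let
$\alpha=\pm\eps_i\pm\delta_j$ and $\beta=\pm\eps_k\pm\delta_l$ be roots with
$i\ne k$ and $j\ne l$. Then $(\mu,\alpha)(\mu,\beta)=0$ for every weight $\mu$.
\end{stm}

\begin{proof}
The element $Q=X_\alpha+X_\beta$ has square zero. By $(F)$ the stabilizer
$\fp\subset\fg_\ev$ of the flag $QV\subset\Ker Q$ is parabolic. So it is the
sum of its intersections with the centre and the simple ideals. Let $e$
and $d$ be the elements of the Cartan subalgebra dual to $\eps_i$ and
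$\delta_j$. One of the elements $e\pm d$ commutes with $Q$ and so lies in
$\fp$. Hence $d\in\fp$. As $[d,Q]=\pm X_\alpha$, we get $X_\alpha V\subset
QV\subset\Ker Q$, and therefore $X_\beta X_\alpha=0$.

If $(\mu,\alpha)(\mu,\beta)\ne0$, then $X_{\pm\alpha}$ and $X_{\pm\beta}$ act on
the subspace they generate from $V_\mu$ as generators of a nondegenerate
Clifford algebra. There $X_\beta X_\alpha\ne0$.
\end{proof}

\begin{stm}{5.3. Lemma}
Let $\fl$ be $\fgl(m|1)$, $\fosp(3|2)$, $\fosp(2|4)$ or $D(2,1;k)$. If $(*)$
can be satisfied for one isotropic root, then $(F)$ holds.
\end{stm}

\begin{proof}
The isotropic roots are conjugate up to sign, and $-h$ serves for
$-\alpha$. By A5 this settles all $Q$ with $Q^2=0$.

Let $s=Q^2\ne0$ lie in the Cartan subalgebra, and let $E$ be the real span
of the roots vanishing on $s$. The element $Q$ is a sum of root vectors
with roots in $E$. So the invariant form identifies $s$ with a vector of
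$E\otimes\Cee$, and this vector is orthogonal to $E$. On the real span of
all roots the form is Lorentzian up to sign. Hence the radical of $E$ is a
line which contains all isotropic vectors of $E$. All odd roots are
isotropic except in $\fosp(3|2)$, and there $E$ is this line. Thus
$Q=aX_\alpha+bX_{-\alpha}$ for some $\alpha$, and $V^s$ is the sum of the
$V_\mu$ with $(\mu,\alpha)=0$. By the proof of Lemma 5.1, $Q$ vanishes on
$V^s$. So the trivial subgroup is adapted.
\end{proof}

We shall use chains of odd reflections (A6). The {\it value} of a step is
the product of the current highest weight and the root; the step is {\it
effective} if its value is nonzero. For $\fgl(m|1)$ and $\fosp(2|2n)$ the
centre of $\fl_\ev$ splits $V$ into {\it layers} $V^{(0)},\dots,V^{(r)}$,
numbered from the top. The end layers are irreducible over $\fl_\ev$. The
number $r\ge1$ is the number of effective steps in a chain that reverses
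all odd positive roots.

\section*{\S 6. The Lie superalgebra $\fgl(m|n)$}

\ssec{6.1. The case $n\ge2$}
Assume $(F)$. For a weight $\mu=\sum a_i\eps_i+\sum b_j\delta_j$, Lemma 5.2
shows that the nonzero entries of the matrix $(a_i+b_j)$ lie in one row or
in one column. So, modulo the supertrace, $\mu$ is $a\eps_i$ or $a\delta_j$
with $a$ an integer. If $|a|\ge2$, the string through $\mu$ along an even
root contains a weight not of this form. Hence the highest weight is one
of $\eps_1$, $-\delta_n$, $-\eps_m$, $\delta_1$. In the last two cases the
step at $\eps_m-\delta_1$ is effective and gives the forbidden weight
$\delta_1-2\eps_m$ or $2\delta_1-\eps_m$. So $V$ is the identity module or
its dual.

\ssec{6.2. The case $n=1$}
Let $\lambda=\sum a_i\eps_i+c\delta$ be the highest weight and put
$x_i=a_i+c$. The differences $x_i-x_{i+1}$ are nonnegative integers. The
chain is $\eps_m-\delta,\dots,\eps_1-\delta$. The step at $\eps_i-\delta$ has
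value $x_i$ plus the number of earlier effective steps.

If $r=1$ and the effective step has index $p$, then $x_i=0$ for $i>p$ and
$x_i=-1$ for $i<p$. So $p=1$ or $p=m$, and $V$ is $S^k(\Cee^{m|1})$ or its
dual.

Let $r\ge2$ and assume $(F)$. Take $\alpha=\eps_1-\delta$. Averaging $h$ over
the stabilizer of $\alpha$ in the Weyl group preserves $(*)$, so we may
assume that $h(\mu)$ is an affine function of $\mu_1$ and the number $j$ of
the layer. Since $|h(\mu)|<h(\alpha)$, if $u$ is a value of $\mu_1$ on
$V^{(0)}$, then $u-2$ is not a value of $\mu_1$ on $V^{(2)}$. On $V^{(0)}$
the values fill the segment $[a_m,a_1]$. On $V^{(2)}$ they fill at least
$[a'_m,a'_1]$, where $a'$ is the highest weight after two effective steps.
As $a'_1\ge a_1-1$, we must have $a'_m\ge a_1-1$.

If the first step is effective, then $a'_m=a_m-1$. Hence $a_1=a_m$, and
$\lambda$ is a multiple of $\delta$ modulo the supertrace. Otherwise $x_m=0$
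and $a_m\ge a_1-1$, so $V$ is an exterior power of $\Cee^{m|1}$. Its bottom
layer is one-dimensional, so its dual is of the preceding type.

Conversely, we verify $(*)$ for the modules in c). For $S^k(\Cee^{m|1})$
there are two layers, $(\mu,\alpha)=\mu_1+j$, and we take $h=\mu_1-kj$. For
$\lambda=c\delta$ the layers are $\Lambda^j(\Cee^m)^*$ with $0\le j\le r$,
where $r=-c$ if $-c\in\{1,\dots,m-1\}$ and $r=m$ otherwise. Here
$\mu_1\in\{0,-1\}$ and $(\mu,\alpha)=\mu_1+j+c$, and we take
$h=(r+1)\mu_1+r-j$. In both cases $(*)$ is immediate, and Lemma 5.3
applies.

\section*{\S 7. The Lie superalgebra $\fosp(M|2n)$}

\ssec{7.1. The case $M\ge4$, $n\ge2$}
Assume $(F)$ and apply Lemma 5.2 with all choices of signs. For a weight
$\sum a_i\eps_i+\sum b_j\delta_j$ and $i\ne k$, $j\ne l$, either $a_i=b_j=0$
or $a_k=b_l=0$. So at most one coordinate is nonzero. Strings along even
roots show that this coordinate is $\pm1$. Hence $V$ is the identity
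module.

\ssec{7.2. The case $M=3$ or $M\ge5$}
A nontrivial $\fsp(2n)$-module has two weights differing by $2\delta_1$. An
irreducible $\fso(M)$-module whose highest weight has $a_1\ge1$ has two
weights differing by $2\eps_1$. For odd $M$ this is seen on the
$\eps_1$-string. For $M=2k\ge6$, choose a weight with $a_1>|a_k|$ and
subtract $\eps_1-\eps_k$ and then $\eps_1+\eps_k$. So, if $(F)$ holds, Lemma
5.1 shows that every $\fl_\ev$-highest weight $(a,b)$ of $V$ has $a_1<1$ or
$b=0$.

Let $(a,b)$ be the highest weight of $V$ for the Borel subalgebra in which
the $\delta_j$ come first. By A6, $b\ne0$, so $a$ is zero or a spinor
weight. In the chain $\delta_n-\eps_1,\dots,\delta_1-\eps_1$, the first
effective step gives an $\fl_\ev$-highest weight $(a+\eps_1,b-\delta_i)$.
Hence $b=\delta_1$ and $i=1$. If $a=0$, then $V$ is the identity module.
Otherwise the very first step is effective, so $n=1$, and A6 gives $M=3$.

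For $\fosp(3|2)$ the module with highest weight $\delta+\frac12\eps$ is
typical of dimension $8$. Its weights are $\pm\delta\pm\frac12\eps$,
$\pm\frac12\eps$, $\pm\frac32\eps$. For $\alpha=\delta-\eps$, condition $(*)$
holds with $h(\delta)=4$, $h(\eps)=-2$.

\ssec{7.3. The case $M=2$, $n\ge2$}
Write $\lambda=c\eps+\sum b_i\delta_i$. The chain is
$$
\eps-\delta_1,\dots,\eps-\delta_n,\ \eps+\delta_n,\dots,\eps+\delta_1,
$$
and the step at $\eps\mp\delta_i$ has value $c\pm b_i$, computed from the
current weight.

First, $r\ne1$. Indeed, suppose that the only effective step has index
$j$. For $i\ne j$ the two steps of index $i$ give $c'+b_i=0=c''-b_i$, where
$c'\ge c''$ are the current values of $c$. Hence $b_i=c'=c''=0$. So the
effective step does not lie between them, and $j=1$. If it is the first
step, then the last step has value $-b_1-1\ne0$. If it is the last step,
then $c=b_1=0$ and its value is $0$. Both are impossible.

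Assume $(F)$. The $\fsp(2n)$-weights of the layers have coordinate sums of
alternating parity. An odd layer contains the $\fsp(2n)$-weights
$\pm\delta_1$, and a nontrivial even layer contains $\pm\delta_1+\delta_2$. By
Lemma 5.1 for $\alpha=\eps+\delta_1$, two layers at distance $2$ can be
neither both odd nor both nontrivial. Hence $r=2$ and one of the end layers
is one-dimensional. Passing to the dual, we may assume that $b=0$.

The first step is then effective. If $c=1$, then $V$ is the identity
module. Otherwise the second step is effective too and gives
$(c-2)\eps+\delta_1+\delta_2$. All remaining values must vanish. The step at
$\eps+\delta_2$ gives $c=3$, and then there can be no step at
$\eps-\delta_3$. So $n=2$.

The module obtained has layers of dimensions $1$, $4$, $5$ and weights
$$
3\eps;\quad 2\eps\pm\delta_i;\quad \eps,\ \ \eps\pm\delta_1\pm\delta_2 .
$$
For $\alpha=\eps+\delta_1$, condition $(*)$ holds with $h(\mu)=3\mu_0+2\mu_1-5$,
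where $\mu_0$ and $\mu_1$ are the coefficients of $\eps$ and $\delta_1$. The
constant term is supplied by the scalars.

\section*{\S 8. The exceptional Lie superalgebras}

\ssec{8.1. The superalgebra $D(2,1;\alpha)$}
Write weights as triples $(x_1,x_2,x_3)$ of $\fsl(2)$-weights. The odd roots
are $(\pm1,\pm1,\pm1)$, and the form is $\sum\kappa_ix_i^2$ with
$\sum\kappa_i=0$. Put $\beta=(1,1,1)$.

Assume $(F)$. By Lemma 5.1 no $\fl_\ev$-component has all three highest
weights positive. Let $k$ be the largest coordinate of a weight of $V$.
After permuting the coordinates, the highest weight for the Borel
subalgebra in which $x_2$ dominates is $(a,k,0)$. The odd part takes this
component to components $(a\pm1,k-1,1)$. If $k\ge2$, this forces $a=1$. If
$k=1$, then one of the two components is a permutation of $(1,1,0)$, and we
permute again. So the highest weight is $(1,k,0)$.

For $\mu=(-1,k,0)$, neither $\mu+\beta$ nor $\mu-\beta=(-2,k-1,-1)$ is a weight.
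By $(*)$, $(\mu,\beta)=0$. Thus $(\kappa_1:\kappa_2:\kappa_3)=(k:1:-k-1)$ and
$\fl\simeq D(2,1;k)$.

Conversely, for these $\kappa_i$ the module with highest weight $(1,k,0)$ is
finite-dimensional by A6. The steps at $(-1,1,-1)$ and $(-1,1,1)$ are not
effective, and they lead to the Borel subalgebra in which $x_1$ dominates.
The steps at $(-1,1,-1)$ and $(1,1,-1)$ lead to the one in which $x_3$
dominates, with highest weight $(0,k-1,1)$. Since $x_1+x_3$ is odd on all
weights, $V$ has exactly two components, $(1,k,0)$ and $(0,k-1,1)$. Its
dimension is $4k+2$. Condition $(*)$ holds for $\beta$ with $h=kx_1+x_2+kx_3$.

\ssec{8.2. The superalgebras $G(3)$ and $F(4)$}
Here $\fl_\ev=\fsl(2)\times\fk$ and $\fl_\od=\Cee^2\otimes U$, where $(\fk,U)$ is
$(G_2,\Cee^7)$ or $(\fso(7),\Cee^8)$. By A6 the largest $\fsl(2)$-weight $a$ of
$V$ is at least $2$. So $V$ has components $(a,A)$ and $(a-1,A')$ with
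$A'\subset A\otimes U$, and both are nontrivial for $\fsl(2)$. For $G_2$, one
of $A$, $A'$ is nontrivial; for $\fso(7)$, one of them is spinorial. In either
case it contains all nonzero weights $\pm\omega$ of $U$. Hence two weights of
$V$ differ by twice an isotropic root, and $(F)$ fails.

\section*{\S 9. The Lie superalgebra $\fq(n)$}

Assume $(F)$ and apply Lemma 5.1 to $\alpha=\eps_i-\eps_j$. For every weight
$\mu$ we get $|\mu_i-\mu_j|\le1$. If $\mu_i+\mu_j=0$, then neither of
$\mu\pm\alpha$ is a weight, so $\mu_i=\mu_j=0$. Otherwise exactly one of them
is a weight, so $|\mu_i-\mu_j|=1$. For $n\ge3$ this forces $\mu=0$ or
$\mu=\pm\eps_i$. Hence $V$ is the identity module or its dual.

For $n=2$ the weights are $(t+1,t)$ and $(t,t+1)$ with $2t+1\neq0$. The cases
$t=0$ and $t=-1$ give the identity module and its dual. For other $t$, let
$Q$ be an odd diagonal element with $s=Q^2=\operatorname{diag}(-t,t+1)$. Then
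$V^s$ is the weight space of weight $(t+1,t)$. The odd Cartan subspace acts
on it through a nondegenerate Clifford algebra, so $0\ne Q(V^s)\ne V^s$. The
centralizer of $s$ is $T$, which acts on $V^s$ by scalars. So $(F)$ fails.

Together with \S\S5--8, this proves Theorem 1.3. \qed

\section*{Appendix. Background}

A supergroup $G$ is given by the pair $(G_\ev,\fg)$. A $G$-module is a
$\fg$-module with a compatible rational action of $G_\ev$.

\ssec{A1} (\cite[Theorems 2.2, 1.1, 1.3, 1.4.1, 1.5.1]{S1}.)
Let $V$ have superdimension $(n|m)$. A generating set of
$(\fA^{n,m}_{n,m})^{\fg}$ is basic. The superalgebras $\fgl(V)$, $\fosp(V)$,
$\fpe(V)$, $\fq(V)$ have finite basic sets. The same is then true after
adding scalars, by Hilbert's theorem for a torus.

\ssec{A2} (\cite[\S\S3--4]{Ke}.)
Let a reductive group $L$ act on an affine variety, let $Y$ be a closed stable
subset, and let $x$ be a point fixed by a torus $S\subset L$. If
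$\overline{Lx}$ meets $Y$, then there is a one-parameter subgroup $\gamma$
commuting with $S$ such that $\lim_{t\to0}\gamma(t)x$ exists and lies in $Y$.

\ssec{A3} (\cite{DH}.)
Finite-dimensional modules over a direct sum of superalgebras $\fosp(1|2n_i)$
are completely reducible.

\ssec{A4}
For a reductive group acting on an affine variety, the stabilizer of a point
with closed orbit is reductive (Matsushima; see \cite{Lu}). For a closed
subgroup $K$ of an affine algebraic supergroup $H$, the quotient $H/K$ is a
smooth superscheme with underlying variety $H_\ev/K_\ev$ and tangent space
$\fh/\fk$ at the base point \cite{MT}. For a $K$-module $N$ we denote by
$H\times^KN$ the associated vector bundle.

\ssec{A5} (\cite{DS}.)
In $\fgl(m|1)$, $\fosp(3|2)$, $\fosp(2|2n)$ and $D(2,1;\alpha)$, every nonzero
odd element with square zero is conjugate under the even group to a root
vector of an isotropic root.

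\ssec{A6} (\cite{K}, \cite{CW}.)
An odd reflection at an isotropic simple root $\alpha$ keeps the even Borel
subalgebra. It replaces the highest weight $\lambda$ of an irreducible module
by $\lambda-\alpha$ if $(\lambda,\alpha)\ne0$, and keeps it otherwise.

For $\fosp(M|2n)$ with $M\ge3$, let $(a,b)$ be the highest weight of a
finite-dimensional irreducible module, with the $\delta_j$ coming first. Then
$a_i=0$ for all $i>b_n$.

For $G(3)$ and $F(4)$, the largest $\fsl(2)$-weight of a nontrivial irreducible
module is at least $2$. For $D(2,1;\alpha)$, a dominant integral highest weight
whose dominating coordinate is at least $2$ gives a finite-dimensional module.
The case $k=1$ of 8.1 is the identity module of $\fosp(4|2)$.

\end{document}
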